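# The order of the noise-driven phase transition in a neural network with random weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which phase transitions can occur in the noisy Boolean neural network of Huepe and Aldana-González, for which a second-order transition with exponent $1/2$ was predicted for general weights. We prove this prediction, together with uniqueness of the ordered state up to sign, for all unimodal distributions of positive weights. Without unimodality it is false. Independent positive weights produce every exponent $1/2,1/4,1/6,\dots$, and no other exponent is possible. They also produce first-order transitions and, after rescaling, bifurcation diagrams of arbitrary shape. With weights of both signs the dynamics of the order parameter can be chaotic.

## 1. Introduction

Networks of binary threshold elements are among the simplest systems in which collective order competes with noise. They serve as models of memory [2], of computation with unreliable gates [3,4] and of gene regulation [5].

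Huepe and Aldana-González [1] studied such a network with $K$ random inputs per element and independent random weights. They reduced its dynamics to a polynomial map and concluded that, for very general weight distributions, order is lost through a second-order transition with exponent $1/2$. Their argument assumes that the map converges to a fixed point, that this point vanishes continuously, and that the cubic coefficient of the map is negative.

For equal weights these assumptions hold because the majority map is concave [3–5]. The reduction to a map is also known for general Boolean rules [6]. Other behavior has been obtained by changing the model. Connectivities with diverging moments modify the exponent [7]. Discontinuous transitions arise from extrinsic noise [8], inertia [9] or firing thresholds [10], and multistability has been studied in threshold rate equations [11]. Chaotic maps arise from higher-order synapses [12] or non-monotonic neurons [13]. To our knowledge, the three assumptions have been neither proved nor disproved for the original model with general weights.

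We show that they hold for a large class of distributions, which contains both examples of [1]. Outside this class each of them can fail, at finite connectivity and with the update rule unchanged.

Section 2 recalls the model and Section 3 states the results. Section 4 proves the two main theorems. Section 5 treats some explicit distributions, and Section 6 contains our conclusions.

## 2. Definition of the model

The network has $N$ elements $\sigma_i=\pm1$. Each has $K$ inputs $i_1,\dots,i_K$, chosen uniformly at random, with independent weights $c_{ij}$ of law $\mathrm P_c$. Inputs and weights are fixed in time. The elements are updated in parallel by

$$
\sigma_i(t+1)=\pm\,\mathrm{Sign}\Big\{\sum_{j=1}^K c_{ij}\sigma_{i_j}(t)\Big\},
$$

where the minus sign is taken independently with probability $\eta\in[0,1/2]$. A vanishing sum is resolved by a fair coin, so in averages we use $\operatorname{sgn}0=0$. The initial values are independent with mean $s(0)$.

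## 3. Behavior of the order parameter

As in [1], the thermodynamic limit is taken first:

$$
s(t)=\lim_{N\to\infty}\frac1N\sum_i\sigma_i(t),\qquad 
\Psi=\lim_{T\to\infty}\frac1T\sum_{t<T}|s(t)|.
$$

Let $\mathbf E_s$ denote the average over $K$ independent weights and $K$ independent spins of mean $s$, and let $\xi=\sum_jc_j\sigma_j$. Then (Section 4.1)

$$
s(t+1)=(1-2\eta)F(s(t)),\qquad F(s)=\mathbf E_s\operatorname{sgn}\xi=2(a_1s+a_3s^3+\cdots). \tag{1}
$$

Here $F$ is an odd polynomial and the $a_j$ are the coefficients of [1]. The nonzero fixed points lie on the curve

$$
\eta=\bar\eta(s)\equiv\frac12\Big(1-\frac{s}{F(s)}\Big),
$$

which is the bifurcation diagram. If $2a_1>1$, the state $s=0$ loses stability at $\eta_c=\bar\eta(0)>0$.

We say that there is a *continuous transition with exponent $\beta$* if $2a_1>1$ and the following hold for every $s(0)\ne0$: $\Psi=0$ for $\eta\ge\eta_c$, $\Psi>0$ for $\eta<\eta_c$, and $\Psi\sim C(\eta_c-\eta)^\beta$ as $\eta\uparrow\eta_c$.

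A law is *unimodal* if its distribution function is convex to the left of some point and concave to its right. Point masses are included.

**Theorem 1.** *Let $c=u+\zeta$, where $u\ge0$ is unimodal and $\zeta$ is independent, symmetric and unimodal (possibly zero). If $2a_1\le1$, then $\Psi=0$ for all $\eta>0$. If $2a_1>1$, there is a continuous transition with exponent $1/2$, and for each $\eta<\eta_c$ a single fixed point attracts all $s(0)>0$. The second case always occurs when $\zeta=0$, $u>0$ and $K\ge3$.*

This covers constant, exponential, log-normal and Pareto weights. It also covers uniform, Gaussian and Cauchy weights with a positive center.

**Theorem 2.** *Each of the following is realized, for every sufficiently large $K$, by a smooth weight density supported in $(1/2,\infty)$.*

*(a) For any given integer $m\ge1$, there is a continuous transition with exponent $1/(2m)$.*

*(b) Let $w$ be any smooth even function on $[-1,1]$ with $w(0)=0$. For suitable $\alpha\in(0,1)$ and $\gamma>0$, the rescaled diagram $\gamma[\bar\eta(\alpha z)-\eta_c]$ approximates $w(z)$ to any given accuracy, together with any given number of derivatives. Moreover $0<\bar\eta(\alpha z)<1/2$ for $|z|\le1$.*

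*(c) The transition is discontinuous, and any given number of stable ordered states coexist with the stable disordered state.*

The list in (a) is complete. Indeed, $\bar\eta$ is even and analytic at $0$, so a continuous transition can only have an exponent of the form $1/(2m)$.

**Theorem 3.** *With weights of both signs the following occur.*

*(a) For every large $K$ there is a unimodal law with $2a_1>1$ and $a_3>0$. The bifurcation at $\eta_c$ is then subcritical.*

*(b) For every integer $\ell\ge2$ and every $\eta_0<1/2$, there are a connectivity and a two-valued law for which (1) has topological entropy at least $\log\ell$ at all $\eta\le\eta_0$. The map has positive orbits of every period, and initial conditions for which $\Psi$ does not exist.*

Thus neither positivity nor unimodality of the weights is enough by itself.

## 4. Analytic solution

### 4.1 Dynamics of the order parameter

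Equation (1) follows from a standard argument [2]. For fixed $t$, the ancestors of two given elements up to depth $t$ form disjoint trees with probability $1-O(1/N)$. On a tree the inputs of an element are independent, so their means obey (1). Disjointness makes the variance of $N^{-1}\sum_i\sigma_i(t)$ tend to zero.

Suppose that

$$
F\text{ is nondecreasing},\qquad F'(0)>1,\qquad F(s)<F'(0)s\ \text{ on }(0,1]. \tag{2}
$$

Then every orbit is monotone and converges. For $\eta\ge\eta_c$ the only fixed point is $0$. For $\eta<\eta_c$ the origin repels, so positive orbits converge to positive fixed points. By the last condition in (2), all of these tend to $0$ as $\eta\uparrow\eta_c$.

If $a_{2m+1}$ is the first nonzero coefficient after $a_1$, then $\bar\eta(s)=\eta_c+a_{2m+1}s^{2m}/(4a_1^2)+\cdots$. The transition is therefore continuous, with

$$
\Psi\sim\Big[\frac{4a_1^2}{|a_{2m+1}|}(\eta_c-\eta)\Big]^{1/(2m)}. \tag{3}
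$$

For positive weights, $F$ is always nondecreasing and $F(1)=1$.

### 4.2 Unimodal weights

Put $p=(1+s)/2$ and $q=1-p$. Let $b_k$ be the mean of $\operatorname{sgn}\xi$ when exactly $k$ spins equal $+1$. Differentiating $F=\sum_k\binom Kkp^kq^{K-k}b_k$ gives

$$
F'(s)=K\sum_{k=0}^{K-1}\binom{K-1}{k}p^kq^{K-1-k}d_k,\qquad d_k=\frac{b_{k+1}-b_k}{2}. \tag{4}
$$

Call a bounded nonnegative function *bell-shaped* if it is even and nonincreasing in $|x|$. We use two classical facts [14, Ch. 1].

- If $\chi$ is bell-shaped and $D$ is symmetric and unimodal, then $\mathbf E\chi(x+D)$ is bell-shaped. This is Wintner's argument: both objects are mixtures over centered intervals, and the overlap of two intervals decreases as their centers separate.
- The difference of two independent copies of a unimodal variable is symmetric and unimodal (Hodges and Lehmann [15]).

Let $c=u+\zeta$ be as in Theorem 1. The sum $\sum_j\zeta_j\sigma_j$ has the same law for all values of the spins. Hence $d_k=\mathbf E\chi(T_k)$, where

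$$
\chi(x)=\tfrac12\mathbf E[\operatorname{sgn}(x+u)-\operatorname{sgn}(x-u)],\qquad 
T_k=\sum_{j=1}^K\zeta_j+\sum_{j=1}^{k}u_j-\sum_{j=k+1}^{K-1}u_j .
$$

The function $\chi$ is bell-shaped because $u\ge0$. In particular $d_k=d_{K-1-k}\ge0$, and $F$ is nondecreasing.

Take $(K-1)/2\le k<K-1$. In $T_k$, pair each negative term except $-u_{k+1}$ with a positive term. This gives

$$
T_k=D+U-u_{k+1},\qquad T_{k+1}=D+U+u_{k+1}.
$$

Here $U\ge0$ collects the unpaired positive terms, and $D$ is a sum of independent symmetric unimodal variables. The function $\mathbf E\chi(x+D)$ is bell-shaped and $|U-u_{k+1}|\le U+u_{k+1}$. Therefore $d_k\ge d_{k+1}$.

It follows that

$$
d_k=d_0+\sum_{1\le j<K/2}(d_j-d_{j-1})\,\mathbf 1\{j\le k\le K-1-j\},
$$

with all $d_j-d_{j-1}\ge0$. We insert this in (4) and differentiate. The binomial sums telescope, leaving

$$
F''(s)=-\binom K2\sum_{1\le j<K/2}(d_j-d_{j-1})\binom{K-2}{j-1}(pq)^{j-1}\big(p^{K-2j}-q^{K-2j}\big).
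$$

Each function $(pq)^{j-1}(p^{K-2j}-q^{K-2j})$ is positive on $(0,1)$ and has a simple zero at $s=0$. So either $F$ is linear, with slope $F(1)\le1$, or $F''<0$ on $(0,1)$ and $a_3<0$.

If $2a_1\le1$, then $0\le F(s)\le s$ on $[0,1]$, and $\Psi=0$ for $\eta>0$. If $2a_1>1$, then $F(s)/s$ is strictly decreasing. The positive fixed point is then unique, and (2) and (3) hold with $m=1$.

Finally, let $\zeta=0$, $u>0$ and $K\ge3$. At most one weight can be as large as the sum of the others. With positive probability none is, since all weights can lie near one positive point of the support. Thus $F'(1)=Kd_{K-1}<1=F(1)$. So $F$ is not linear, and concavity gives $F'(0)>1$. This proves Theorem 1.

### 4.3 A family of positive weights

The construction for Theorem 2 rests on one observation. A weight slightly below $1$ behaves like $1$, except when the rounded input is exactly zero. It then breaks the tie *against* its own spin. A similar lattice effect underlies the extremal examples of Alon and Yuster [16]. We use it to cancel the concavity of the majority rule.

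Let $V_K$ be symmetric random variables with densities and bounded fourth moments, converging in law to $V$. Set

$$
L=K^{5/4},\qquad \delta=K^{-1/8}.
$$

Each weight is chosen independently as follows, with $n$ to be fixed below.

- With probability $n/K$ it is *large*, and equals $\lceil LE\rceil$, where $E$ is exponential with mean $1$.
- Otherwise, with conditional probability $\delta/K$, it is *medium*, and is a copy of $\lceil\sqrt K|V_K|\rceil$.
- Otherwise it is *small*, and equals $1-1/(2K)$.

Let $R$ be the part of $\xi$ due to the large weights. Let $S$ be the sum of the spins with small weights, and let $X$ be $S$ plus the part of $\xi$ due to the medium weights. Then $\xi=R+X-S/(2K)$. Since $R$ and $X$ are integers and $|S|\le K$,

$$
\operatorname{sgn}\xi=\operatorname{sgn}(R+X)-\mathbf 1\{R+X=0\}\operatorname{sgn}S. \tag{5}
$$

These weights are discrete, but they can be smoothed without changing $F$. Add to each one an independent symmetric variable with a smooth density and modulus below $1/(4K^2)$. As $\xi$ is a multiple of $1/(2K)$, this affects only the ties, which it splits evenly.

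Let $\pi_k$ be the probability of having $k$ large weights, and define

$$
A_k(s)=\mathbf E_s[\operatorname{sgn}R\mid k],\qquad r_k(s)=\mathbf P_s(R=0\mid k),
$$

$$
A(s)=\sum_k\pi_kA_k(s),\qquad \omega=\sum_{k\ge2}\pi_kr_k(0).
$$

The polynomials $A_k$ are odd and the $r_k$ are even. A large weight takes each value with probability at most $1/L$, so $\omega\le1/L$.

For a lower bound, take $s=0$ and $k\ge2$ even. Then $R$ is the sum of two independent copies of a symmetric variable $R'$ with $\mathbf E|R'|\le kL$. The Markov and Cauchy–Schwarz inequalities give

$$
r_k(0)=\sum_j\mathbf P(R'=j)^2\ge\frac{1}{4(4kL+1)}.
$$

For $1\le n\le2\log K$, the probability that $k$ is even and nonzero is $(1-e^{-n})^2/2+o(1)>0.19$, while $\mathbf P(k>20\log K)\le0.1$. Hence $\omega\ge\kappa/(L\log K)$ for a constant $\kappa>0$.

It follows that $(1-\delta)\pi_0>\omega$ at $n=1$. The reverse holds at $n=2\log K$, where $\pi_0\le K^{-2}$. By continuity we can fix $n$ in this interval so that

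$$
(1-\delta)\pi_0=\omega. \tag{6}
$$

Then $\pi_0\le2/L$, which forces $n\to\infty$. Put $\varepsilon=\delta\pi_0$, so that

$$
\kappa K^{-11/8}/\log K\le\varepsilon\le2K^{-11/8}. \tag{7}
$$

Neither $n$ nor $\varepsilon$ depends on $V_K$.

### 4.4 Average of the input function

Let $Z$ be a standard Gaussian variable independent of $V$, and set

$$
\Gamma(y)=\mathbf E\operatorname{sgn}(y+Z+V).
$$

This extends to an entire function. Its derivative is twice the density of $Z+V$, so $\Gamma'(0)>0$.

**Proposition.** *As $K\to\infty$, uniformly on bounded sets of complex $y$,*

$$
\varepsilon^{-1}\Big[F\big(y/\sqrt K\big)-F'(0)\,y/\sqrt K\Big]\longrightarrow\Gamma(y)-\Gamma'(0)y. \tag{8}
$$

*Moreover, for large $K$,*

$$
F'(0)s-F(s)\ge\frac{s^3}{20}\qquad\text{for}\quad\frac{4}{\Gamma'(0)\sqrt K}\le s\le1. \tag{9}
$$

*Proof.* We work in two ranges at once:

- (I) complex $s$ with $|s|\le Y/\sqrt K$, where $Y$ is fixed;
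- (II) real $s$ with $0\le s\le1$.

Estimates are uniform in each range, and $\tilde O$ hides powers of $\log K$.

The formula $\mathbf E_sU=\mathbf E_0[U\prod_j(1+s\sigma_j)]$ defines averages for complex $s$. By Cauchy–Schwarz,

$$
|\mathbf E_sU|\le e^{K|s|^2/2}\,(\mathbf E_0|U|^2)^{1/2}. \tag{10}
$$

If $|U|\le1$ and $U$ involves only $k$ spins, differentiation one spin at a time gives

$$
|\partial_s^j\,\mathbf E_sU|\le k^j\ \text{ on }[-1,1],\qquad |\partial_s^j\,\mathbf E_sU|\le k^j(1+|s|)^k\ \text{ on }\mathbb C. \tag{11}
$$

Since $n\le2\log K$, these bounds average over $\pi_k$ to $\tilde O(1)$, the first in range (II) and the second in range (I).

The moment assumption on $V_K$ gives, conditionally on $k$, the bounds $\mathbf E_0X^4=O(K^2)$ and, in range (II), $\mathbf E_sX^2=O(K+K^2s^2)$. Also $\mathbf E_s[X\mid k]=\mu_ks$ with $0\le\mu_k\le2K$.

*Step 1: at least one large weight.* Fix everything except the sizes of the large weights, and let $r(j)$ be the conditional probability that $R=j$. The mass function of one signed large weight is at most $1/L$, and the absolute values of its increments sum to at most $2/L$. For $k\ge2$, convolution therefore gives $|r(j+1)-r(j)|\le2/L^2$.

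As a function of the integer $R$, the difference $\operatorname{sgn}(R+X)-\operatorname{sgn}R$ has constant sign, is supported in $|R|\le|X|$, and sums to $2X$. By (5), the conditional mean of $\operatorname{sgn}\xi-\operatorname{sgn}R$ is thus

$$
r(0)\,(2X-\operatorname{sgn}S)+O(X^2/L^2).
$$

For $k=1$ this mean is at most $2|X|/L$ in modulus, and $\pi_1=\tilde O(1/L)$.

We now average over the remaining variables, using (10) in range (I). The spins with large weights are independent of the others, so

$$
F(s)=A(s)+\sum_{k\ge2}\pi_kr_k(s)\big[2\mu_ks-M_k(s)\big]+\pi_0\mathbf E_s[\operatorname{sgn}\xi\mid k=0]+O\Big(\frac{K+K^2|s|^2}{L^2}\Big), \tag{12}
$$

where $M_k(s)=\mathbf E_s[\operatorname{sgn}S\mid k]$.

*Step 2: the ties.* Since $r_k$ is even, (11) shows that replacing $r_k(s)$ by $r_k(0)$ in (12) costs $\tilde O\big((K|s|^3+|s|^2)/L\big)$.

Next we replace $M_k$ by the majority map $M(s)=\mathbf E_s\operatorname{sgn}\sum_{j=1}^K\sigma_j$. The two signs can differ only if $|\sum_j\sigma_j|$ is at most the number of weights that are not small. By Stirling's formula, $\mathbf P_s(\sum_j\sigma_j=i)=O(K^{-1/2})$ for $|i|\le K/2$ and all $s\in[0,1]$. Given $k$, the signs therefore differ with probability $O((1+k)/\sqrt K)$.

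Using (10) in range (I), this replacement costs $\tilde O(K^{-1/4}/L)$, which is $o(\varepsilon)$ by (7). Up to these errors, the sum in (12) equals $\lambda s-\omega M(s)$, where $\lambda$ does not depend on $s$.

*Step 3: no large weight.* Given $k=0$, there is no medium weight with probability $1-\delta+O(\delta^2)$, and exactly one with probability $\delta+O(\delta^2)$. Hence

$$
\pi_0\mathbf E_s[\operatorname{sgn}\xi\mid k=0]=(1-\delta)\pi_0M(s)+\varepsilon J(s)+O(\delta\varepsilon),
$$

where

$$
J(s)=\mathbf E_s\operatorname{sgn}\Big\{\lceil\sqrt K|V_K|\rceil\sigma_1+\Big(1-\frac1{2K}\Big)\sum_{j=2}^K\sigma_j\Big\}.
$$

By (6), the two multiples of $M(s)$ cancel. Since $K/L^2=o(\varepsilon)$, in both ranges we obtain

$$
F(s)=A(s)+\lambda s+\varepsilon\,[J(s)+o(1)]+\tilde O(K^{-1/4}|s|^3)+O(K^{-1/2}|s|^2). \tag{13}
$$

*Step 4: range (I).* By (11) and oddness, $A(s)-A'(0)s=\tilde O(K^{-3/2})=o(\varepsilon)$. The last two terms of (13) are also $o(\varepsilon)$.

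The central limit theorem gives $J(y/\sqrt K)\to\Gamma(y)$ for real $y$. By (10) and Vitali's theorem, this convergence is locally uniform in the complex plane. Thus

$$
\varepsilon^{-1}\big[F(y/\sqrt K)-(A'(0)+\lambda)\,y/\sqrt K\big]\to\Gamma(y).
$$

Derivatives converge as well, so

$$
F'(0)=A'(0)+\lambda+\varepsilon\sqrt K\,[\Gamma'(0)+o(1)]. \tag{14}
$$

These two relations give (8).

*Step 5: range (II).* Let $F_k$ be the map (1) for $k$ exponential weights. In this case $b_j=2\mathbf P(\mathrm{Bin}(k-1,\frac12)<j)-1$, so $d_j=2^{1-k}\binom{k-1}{j}$. By (4),

$$
F_k'(s)=\frac{k}{2^{k-1}}\sum_j\binom{k-1}{j}^2p^jq^{k-1-j}=\frac{k}{2^{k-1}}\sum_i\binom{k-1}{2i}\binom{2i}{i}\Big(\frac{1-s^2}{4}\Big)^i .
$$

The two sums agree because both are the constant term in $x$ of $[(1+x)(q+p/x)]^{k-1}=(1+qx+p/x)^{k-1}$.

For $k\le2$ the map $F_k$ is linear. For $k\ge3$ we use $(1-s^2)^i\le1-s^2$ for $i\ge1$, together with $F_k'(0)\ge1$ from Theorem 1, to get

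$$
F_k'(0)-F_k'(s)\ge\big(F_k'(0)-k2^{1-k}\big)s^2\ge s^2/4 .
$$

Rounding the large weights changes $R$ by at most $k$, and the unrounded sum has density at most $1/L$. For fixed spins, rounding therefore changes the mean of $\operatorname{sgn}R$ by at most $4k/L$. By (11), the odd polynomial $A_k-F_k$ has third derivative at most $4k^4/L$ in modulus. Since $\mathbf P(k\ge3)\to1$, it follows that

$$
A'(0)s-A(s)\ge\big(\tfrac1{12}-o(1)\big)s^3 .
$$

We combine this with (13), (14) and $|J|\le1$. For $\sqrt K\,s\,\Gamma'(0)\ge4$,

$$
F'(0)s-F(s)\ge\big(\tfrac1{12}-o(1)\big)s^3+\tfrac12\Gamma'(0)\,\varepsilon\sqrt K\,s-O(K^{-1/2}s^2).
$$

By (7) and the arithmetic–geometric mean inequality, $s^3/40+\frac12\Gamma'(0)\varepsilon\sqrt K\,s$ is at least a constant times $K^{-7/16}(\log K)^{-1/2}s^2$. This dominates the last term. As $\frac1{12}-\frac1{40}>\frac1{20}$, we obtain (9). ∎

At $s=1$, inequality (9) gives $F'(0)\ge21/20$. All these networks therefore have $\eta_c\ge1/42$.

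### 4.5 Prescribing the bifurcation diagram

It remains to choose $V$. Let $Q$ be an even polynomial that is positive on $\mathbb R$. Put

$$
g(z)=Q(z)e^{-z^2/2},\qquad \mathcal N=\int_{\mathbb R}g .
$$

For large $v$ there is a symmetric $V$ such that $(Z+V)/\sqrt v$ has density $g/\mathcal N$. To see this, divide the Fourier transform of $g$ by that of the density of $Z/\sqrt v$, and invert. The result is

$$
Q_v(z)\exp\Big[-\frac{z^2}{2(1-1/v)}\Big],
$$

where $Q_v$ is an even polynomial of the same degree. It depends linearly on $Q$ and tends to $Q$ as $v\to\infty$. Positivity is an open condition among polynomials of that degree, so $Q_v>0$ for large $v$. We take this function, divided by $\mathcal N$, as the density of $V/\sqrt v$. The same $v$ works for all nearby $Q$ of the same degree.

With $\alpha=\sqrt{v/K}$, the limit (8) becomes

$$
H_K(z)\equiv\frac{F(\alpha z)-F'(0)\alpha z}{2\varepsilon}\longrightarrow\frac1{\mathcal N}\int_0^z[g(x)-g(0)]\,dx, \tag{15}
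$$

locally uniformly in the complex plane.

*Proof of Theorem 2(a).* For $\tau=(\tau_1,\dots,\tau_{m-1})$, let $Q$ be the Taylor polynomial of degree $2m-2$ of $(1+\sum_j\tau_jz^{2j})e^{z^2/2}$. Then

$$
g_\tau(z)=1+\sum_j\tau_jz^{2j}+O(z^{2m}).
$$

At $\tau=0$ the polynomial $Q$ is positive, and

$$
g_0'(z)=-\frac{z^{2m-1}e^{-z^2/2}}{2^{m-1}(m-1)!}. \tag{16}
$$

Restrict $\tau$ to a small cube $|\tau_j|\le\tau_*$ on which a single $v$ works.

Let $h_{K,j}(\tau)$ be the coefficient of $z^{2j+1}$ in $H_K$, for $1\le j<m$. It is continuous in $\tau$, because the law of $V$ is continuous in total variation. The Proposition applies along every convergent sequence of parameters. Hence, uniformly on the cube,

$$
h_{K,j}(\tau)\to\frac{\tau_j}{(2j+1)\mathcal N_\tau}.
$$

For large $K$, each $h_{K,j}$ thus has opposite signs on the two faces $\tau_j=\pm\tau_*$. By the Poincaré–Miranda theorem, these functions have a common zero $\tau^{(K)}$. Uniform convergence forces $\tau^{(K)}\to0$. For $m=1$ no tuning is needed.

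With this choice $a_3=\dots=a_{2m-1}=0$ exactly, so $H_K(z)/z^{2m+1}$ is a polynomial. By (15) and the maximum principle, it converges locally uniformly to

$$
\mathcal N_0^{-1}z^{-2m-1}\int_0^z[g_0(x)-1]\,dx .
$$

By (16), this function is strictly negative on $[0,\infty)$, including at $0$. For large $K$ we conclude that $a_{2m+1}<0$, and that $F(s)<F'(0)s$ for $0<s\le4/(\Gamma'(0)\sqrt K)$. Inequality (9) covers the rest of $(0,1]$. So (2) holds, and (3) gives the exponent $1/(2m)$.

*Proof of Theorem 2(b).* We have

$$
\bar\eta(\alpha z)-\eta_c=\frac{\varepsilon H_K(z)}{F'(0)F(\alpha z)}.
$$

Since $\varepsilon/\alpha\to0$, (15) gives $F(\alpha z)/(F'(0)\alpha z)\to1$. With $\gamma=\mathcal N\alpha F'(0)^2/\varepsilon$ we obtain

$$
\gamma\,[\bar\eta(\alpha z)-\eta_c]\longrightarrow\int_0^1[g(xz)-g(0)]\,dx, \tag{17}
$$

together with all derivatives. As $\gamma\to\infty$ and $\eta_c\ge1/42$, the values $\bar\eta(\alpha z)$ are positive. They are below $1/2$ because $F(s)/s>0$.

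The right side of (17) equals $w(z)$ when $g$ is replaced by $g_*=C+(zw)'$. Choose $C$ so that $g_*>0$ on $[-1,1]$. Approximate $(g_*e^{z^2/2})^{1/2}$ on that interval, with the required derivatives, by an even polynomial. Then take for $Q$ the square of this polynomial plus a small positive constant.

*Proof of Theorem 2(c).* Apply (b) to $w=1-\cos2\pi\ell z$, with one derivative. At $\eta=\eta_c+1/\gamma$ there are at least $\ell$ positive fixed points with $\bar\eta'(s)<0$. At each of them $0\le(1-2\eta)F'(s)<1$, so they are stable. The origin is stable too.

The maximum $\eta^*$ of $\bar\eta$ on $[0,1]$ exceeds $\eta_c$, so it is attained at some $s^*>0$. Starting from $s(0)=1$, the orbit converges to the largest fixed point. Therefore $\Psi\ge s^*$ for $\eta\le\eta^*$, while $\Psi=0$ for $\eta>\eta^*$. This completes the proof of Theorem 2.

## 5. Examples of the analytic solution

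### 5.1 A unimodal law with a subcritical bifurcation

Let the weights have characteristic function

$$
\hat{\mathrm P}_c(\lambda)=\exp\big\{-\big[\lambda^{1/3}-i(\rho\lambda^{1/3}-\mu\lambda)\big]/K\big\}\quad(\lambda>0),\qquad \rho=\frac1{\sqrt3},\quad\mu=\frac1{40}.
$$

This is a one-sided stable law of index $1/3$, shifted to the left. Like every stable law, it is unimodal [17].

If the spins have average $x=K^{-1}\sum_j\sigma_j$, then $\xi$ has characteristic function $\exp\{-\lambda^{1/3}+ix(\rho\lambda^{1/3}-\mu\lambda)\}$. Fourier inversion, with $\lambda=t^3$, gives the conditional mean of $\operatorname{sgn}\xi$:

$$
\Phi(x)=\frac6\pi\int_0^\infty e^{-t}\sin\big[x(\rho t-\mu t^3)\big]\frac{dt}{t}.
$$

Thus $F=\mathbf E_s\Phi(x)$ is the $K$-th Bernstein polynomial of the smooth function $\Phi$. Each derivative of $F$ therefore converges to that of $\Phi$ as $K\to\infty$ [18]. We have

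$$
\Phi'(0)=\frac6\pi\Big(\frac1{\sqrt3}-\frac1{20}\Big)>1,
$$

$$
\Phi'''(0)=-\frac6\pi\big(2\rho^3-72\rho^2\mu+2160\rho\mu^2-40320\mu^3\big)=\frac6\pi\Big(\frac{123}{100}-\frac{121}{60\sqrt3}\Big)>0 .
$$

This proves Theorem 3(a).

### 5.2 Two-valued weights

Let $c=1$ with probability $n/K$, and $c=\mu/K$ otherwise, where $n$ and $\mu$ are now fixed. Let $B$ be the difference of two independent Poisson variables with means $n(1+s)/2$ and $n(1-s)/2$. As $K\to\infty$, the input $\xi$ converges in law to $B+\mu s$. Hence

$$
F(s)\to F_\infty(s)=\mathbf E\operatorname{sgn}(B+\mu s)\qquad\text{whenever }\mu s\notin\mathbb Z .
$$

*Coexistence.* Take $n=1$ and $\mu=2$, so that both weights are positive. Then $F_\infty(0+)>0$. At $s=1/2$ the function $F_\infty$ jumps upward, to $1-2\mathbf P(B\le-2)\ge15/16$.

We can therefore choose $0<s_0<s_1<1/2<s_2<1$ and $\eta>0$ such that, for all large $K$, the function $(1-2\eta)F(s)-s$ has signs $+,-,+,-$ at $s_0,s_1,s_2,1$. The intervals $[s_0,s_1]$ and $[s_2,1]$ are then both invariant. So two ordered states coexist, at a distance that does not shrink with $K$.

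*Chaos.* Take $\mu=-n$, so that excitation and inhibition nearly balance, and write $s=y/n$. The local limit theorem gives $\mathbf P(B=j)\sim(2\pi n)^{-1/2}$ as $n\to\infty$, uniformly for bounded $j$ and $y$. Differentiating the Poisson laws gives

$$
\frac{d}{dy}\mathbf E\operatorname{sgn}B=\mathbf P(B=0)+\tfrac12\mathbf P(|B|=1).
$$

For non-integer $y>0$ we also have

$$
F_\infty(y/n)=\mathbf E\operatorname{sgn}B-\mathbf P(B=0)-2\mathbf P(1\le B<y).
$$

Together these yield a sawtooth:

$$
\sqrt{2\pi n}\,F_\infty(y/n)\longrightarrow2(y-\lfloor y\rfloor)-1 .
$$

Consider the disjoint intervals $I_j=[(j+\frac14)/n,\,(j+\frac34)/n]$ for $0\le j<\ell$. Choose $n$ large, and then $K$ large. Then $F$ is negative at each left endpoint and exceeds $1/(4\sqrt{2\pi n})$ at each right endpoint.

We may also require $(1-2\eta_0)/(4\sqrt{2\pi n})>\ell/n$. For every $\eta\le\eta_0$, the image of each $I_j$ under (1) then contains all the intervals.

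This is a horseshoe with $\ell$ branches. By the standard theory of interval maps [19], every sequence of these intervals is followed by some orbit, and every periodic sequence by an orbit of the same period. The topological entropy is at least $\log\ell$. An orbit that stays alternately in $I_0$ and $I_1$, for rapidly increasing lengths of time, has no time average. This proves Theorem 3(b).

## 6. Conclusions

The order of the transition depends on the shape of the weight distribution. Unimodal positive weights make the map concave, and the picture proposed in [1] then holds at every noise level and every $K\ge3$. General positive weights realize exactly the exponents $1/(2m)$, as well as first-order transitions and any number of coexisting states. With weights of both signs, the order parameter need not become stationary.

The counterexamples require large, though finite, connectivity. In Theorem 2 the prescribed part of the diagram lies at $s$ of order $K^{-1/2}$, and the exponents with $m\ge2$ require $m-1$ tuned parameters, as is usual for multicritical points. Theorem 3(b) gives chaotic orbits but does not show that they attract typical initial conditions.

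For $K\le4$ the map is at most cubic, so $2a_1>1\ge F(1)$ forces $a_3<0$. The smallest connectivity that allows a first-order transition remains open.
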